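\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,url,mathptmx}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\B}{\mathcal B}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ind}{ind}

\begin{document}
\title[Singular $Q$-curvature equations]{Degree counting and existence theorems for $Q$-curvature equations with conical singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M,g)$ be a closed Riemannian manifold of dimension $n$, and let $P$ be its critical GJMS operator or another operator of order $n$ with the same principal symbol. We assume that $P$ annihilates exactly the constants and consider
$$Pu+Q=Ke^{nu}-\frac{\Lambda}2\sum_{l=1}^N\alpha_l\delta_{p_l},$$
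where $K>0$, $\alpha_l>-1$ and $\Lambda=(n-1)!\,|S^n|$. We compute the Leray--Schauder degree of this equation in every dimension, for all cone orders $\alpha_l$ and all non-critical values of the total curvature. In even dimensions the formula is the one found by Chen and Lin on surfaces. In odd dimensions the cone points of positive order contribute a different factor. We also prove that if the orders are nonnegative, the total curvature is positive and non-critical, and $M$ is not a mod $2$ homology sphere, then a solution exists even when the degree is zero.
\end{abstract}

\maketitle

\section{Introduction}
This article is about the following equation on a closed, connected Riemannian manifold $(M,g)$ of dimension $n\ge 1$:
\begin{equation}\label{main}
Pu+Q=Ke^{nu}-\frac{\Lambda}2\sum_{l=1}^N\alpha_l\delta_{p_l},\qquad \Lambda=(n-1)!\,|S^n|.
\end{equation}
Here $P$ is an operator of order $n$, $Q$ and $K$ are smooth functions with $K>0$, the points $p_1,\dots,p_N$ are distinct, and $\alpha_l>-1$. A solution is smooth away from the $p_l$, and $u-\alpha_l\log d_g(\cdot,p_l)$ is bounded near $p_l$.

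Suppose that $n$ is even, $P$ is the critical GJMS operator \cite{GJMS} and $Q$ is the $Q$-curvature of $g$. Then (\ref{main}) says that $e^{2u}g$ has $Q$-curvature $K$ and a conical singularity of order $\alpha_l$ at $p_l$. For $n=2$ this is Troyanov's problem \cite{Tr}, and for $n=4$ the operator $P$ is the Paneitz operator. In odd dimensions the equation is nonlocal. It occurs on the round sphere with Beckner's operator \cite{Be}. For $n=1$, with the Dirichlet-to-Neumann operator, it prescribes the geodesic curvature and the corners of the boundary of a flat surface.

On surfaces the theory is well developed. Bartolucci and Tarantello \cite{BT} proved compactness for positive orders, and Bartolucci, De Marchis and Malchiodi \cite{BDM} proved existence in positive genus. Chen and Lin \cite{CL1,CL2} computed the Leray--Schauder degree. Their formula was extended to singular Liouville systems by Gu and Zhang \cite{GZ}. Degree formulas have recently been found for singular $SU(3)$ Toda systems \cite{LLWYZ,HWZ}, and the degree of the quasilinear singular $N$-mean field equation is studied in \cite{ATW}.

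Less is known about (\ref{main}) for $n\ge3$. Without cone points, existence is due to Chang--Yang \cite{CY}, Djadli--Malchiodi \cite{DM} and Ndiaye \cite{Nd}, and the degree can be read off from the topology of sublevels as in Malchiodi \cite{Ma}. With cone points, Fang and Ma \cite{FM} treated the subcritical range in dimension four, and Hyder, Mancini and Martinazzi \cite{HMM} studied the problem in $\R^n$. A priori estimates were proved by Ahmedou, Wu and Zhang \cite{AWZ} for $n=4$ and by Jevnikar, Sire and Yang \cite{JSY} for even $n$. The paper \cite{JSY} also contains the strongest supercritical existence theorem known to us. It assumes that the orders are positive and that $M$ retracts onto a closed submanifold of positive dimension which avoids the cone points. To our knowledge the degree of (\ref{main}) with cone points has not been computed for $n\ge 3$. Our purpose is to compute it in all dimensions and to remove the retraction hypothesis.

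We make two assumptions on $P$:
\begin{align*}
(H1):&\quad P \mbox{ is a real, self-adjoint, classical pseudodifferential operator}\\
&\quad \mbox{of order $n$ with principal symbol } |\xi|_g^n;\\
(H2):&\quad \ker P \mbox{ consists of the constant functions}.
\end{align*}
All the operators mentioned above satisfy $(H1)$. Negative eigenvalues are allowed. Integration of (\ref{main}) gives $\int_MKe^{nu}=\Lambda\rho$, where
\begin{equation}\label{rho}
\rho=\frac1\Lambda\int_MQ\,dV_g+\frac12\sum_{l=1}^N\alpha_l .
\end{equation}
Thus $\rho>0$ is necessary, and we assume it throughout. Let $G$ be the Green's function, normalized by
$$P_xG(x,y)=\frac\Lambda2\Big(\delta_y-\frac1{vol_g(M)}\Big),\qquad \int_MG(x,y)\,dV_g(x)=0,$$
so that $G=-\log d_g+O(1)$. We write $G*\mu=\int_MG(\cdot,y)\mu(y)\,dV_g(y)$ and set
$$h=K\exp\Big(-\frac{2n}\Lambda G*Q-n\sum_{l=1}^N\alpha_lG(\cdot,p_l)\Big).$$
The substitution $Ke^{nu}=\Lambda\rho\, he^v/\int_Mhe^v$ identifies the solutions of (\ref{main}) with the solutions $v\in C(M)$ of
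\begin{equation}\label{mf}
v=\T^\rho v:=2n\,G*\Big(\rho\,\frac{he^v}{\int_Mhe^v}\Big).
\end{equation}
In (\ref{mf}) we regard $\rho>0$ as a free parameter. The set of critical values is
$$\Sigma=\Big\{m+\sum_{l\in J}(1+\alpha_l);\quad m\in\mathbb N\cup\{0\},\ J\subset\{1,\dots,N\}\Big\}\setminus\{0\}.$$
We list its elements as $\gamma_1<\gamma_2<\cdots$ and put $\gamma_0=0$.

\begin{thm}\label{thm-apriori}
Assume $(H1)$ and $(H2)$. For every compact set $I\subset(0,\infty)\setminus\Sigma$ there is a constant $C$ such that $\|v\|_{C(M)}\le C$ for all solutions of (\ref{mf}) with $\rho\in I$.
\end{thm}

For even $n$ estimates of this kind are known \cite{BT,AWZ,JSY}. We give a short proof because we need the estimate to survive a deformation of $G$ itself. The map $\T^\rho$ is compact on $C(M)$. Hence for $\rho\notin\Sigma$ the degree
$$d_\rho=\deg(I-\T^\rho,B_R,0)$$
is defined on every large ball $B_R\subset C(M)$. To state its value we introduce
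\begin{equation}\label{factor}
F_\alpha(z)=\begin{cases}1-z^{1+\alpha}&\mbox{if $n$ is even or }\alpha\le0,\\
1-2z+z^{1+\min\{\alpha,1\}}&\mbox{if $n$ is odd and }\alpha>0,\end{cases}
\end{equation}
and the generating function
$$\mathcal G(z)=(1-z)^{\chi(M)-N}\prod_{l=1}^NF_{\alpha_l}(z)=\sum_{j\ge0}b_jz^{\gamma_j},$$
where $\chi(M)$ is the Euler characteristic and $b_0=1$.

\begin{thm}\label{thm-degree}
Assume $(H1)$ and $(H2)$. If $\gamma_k<\rho<\gamma_{k+1}$, then
$$d_\rho=\sum_{j=0}^kb_j .$$
In particular (\ref{main}) has a solution whenever this sum is not zero.
\end{thm}

For $n=2$ this is the theorem of Chen and Lin, of which we obtain a new proof. The next two corollaries show how the answer depends on the parity of $n$.

\begin{cor}\label{cor-sphere}
Let $M$ be the round sphere $S^n$ and $Q=(n-1)!$. If all $\alpha_l$ are positive and
$$2\max_l\alpha_l<\sum_{l}\alpha_l<2,$$
then $d_\rho=(-1)^{n+1}$. Thus (\ref{main}) is solvable for every $K>0$ and every position of the cone points.
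\end{cor}

\begin{cor}\label{cor-int}
Suppose $N\ge1$, all $\alpha_l$ are positive integers, and $k<\rho<k+1$ for an integer $k\geq 0$. If $n$ is odd, then $d_\rho=(-1)^k\binom{N-1}{k}$. If $n$ is even and $\chi(M)\le0$, then $d_\rho>0$. If $n$ is even, $\chi(M)=0$ and $\rho=\frac12\sum_l\alpha_l$, as on a flat torus with $\sum_l\alpha_l$ odd, then $d_\rho=\frac12\prod_l(1+\alpha_l)$.
\end{cor}

The degree often vanishes when $\chi(M)>0$, which is common in higher dimensions. Our last theorem does not depend on the value of the degree.

\begin{thm}\label{thm-exist}
Assume $(H1)$ and $(H2)$. Suppose that $\alpha_l\ge0$ for all $l$ and that $H_i(M;\mathbb Z_2)\neq0$ for some $0<i<n$. Then (\ref{main}) has a solution whenever $\rho\in(0,\infty)\setminus\Sigma$.
\end{thm}

In particular, such a manifold of even dimension carries a conformal metric of constant $Q$-curvature with the prescribed cone points and orders. A retraction as in \cite{JSY} implies our homological hypothesis. The converse fails. For example, $\mathbb{CP}^2$ has no such retraction, because its only nonzero mod $2$ cohomology class of intermediate degree has nonzero square.

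We prove nothing for $\rho\in\Sigma$, and we do not decide solvability when $d_\rho=0$ and Theorem \ref{thm-exist} does not apply. In that case there may be no solution, as Lemma \ref{lem-KW} shows.

The proof of Theorem \ref{thm-degree} starts from the strategy of Gu and Zhang \cite{GZ}. A Pohozaev identity applied around a whole group of bubbles determines the mass at a singular source, whether or not the blowup is simple. The resulting a priori estimate allows the problem to be deformed into one whose degree is known. In \cite{GZ} the deformation ends at the scalar equation of Chen and Lin. Their computation rests on the classification and nondegeneracy of singular bubbles, and we know of no such results for $n\ge3$ and $\alpha_l>0$. We therefore deform further. We replace $G$ by a kernel of short range and $\log h$ by a steep Morse function, and the generating function splits into one factor for each critical point. Interpolation of Green operators and localization to a product formula are also used by Hu, Wang and Zhang \cite{HWZ} for Toda systems on surfaces with boundary. We then determine the factors without describing a single bubble, by comparing different Morse functions on $S^n$ and using an obstruction of Kazdan--Warner type \cite{KW}.

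Theorem \ref{thm-exist} follows the min-max scheme of \cite{DM,BDM,JSY} with Struwe's monotonicity argument \cite{St}. We apply it to the free energy of \cite{CLMP}, which makes a separate treatment of negative eigenvalues almost unnecessary. The retraction is replaced by results of Kallel--Karoui \cite{KK} and Dold \cite{Do}.

The article is organized as follows. In section two we study concentrating solutions for a general class of kernels and define the local factors. In section three we prove Theorems \ref{thm-apriori} and \ref{thm-degree} and the corollaries. Section four contains the proof of Theorem \ref{thm-exist}.

\section{Asymptotic behavior of concentrating solutions}

We fix a closed connected manifold $M$, a smooth volume density, and the points and orders $p_l,\alpha_l$. Put $\alpha(p_l)=\alpha_l$ and $\alpha(x)=0$ at all other points. Fix $q>1$ with $q\alpha_l>-1$ for all $l$.

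A symmetric function $G(x,y)$, of class $C^1$ off the diagonal, is called a \emph{logarithmic kernel} if in every chart, locally uniformly,
\begin{equation}\label{kernel}
\begin{gathered}
|\nabla_xG|\le \frac C{|x-y|},\qquad |(\nabla_x+\nabla_y)G|\le C,\\
|(x-y)\cdot\nabla_xG+1|\le C|x-y|^{1/2}.
\end{gathered}
\end{equation}
Such a kernel satisfies $G=-\log|x-y|+O(1)$. The operator $G*$ is compact from $L^q$ to $C(M)$ and bounded from $L^q$ to $W^{1,q}$. For $n=1$ the last fact uses the boundedness of the Hilbert transform.

For any Riemannian metric, $d(x,y)^2=a_{ij}(x,y)(x-y)^i(x-y)^j$ near the diagonal with smooth $a_{ij}$. Hence $-\log d$ satisfies (\ref{kernel}) there. The Green's function of $P$ is also a logarithmic kernel. Indeed, it and a cut-off of $-\log d_g$ are kernels of classical pseudodifferential operators of order $-n$ with the same principal symbol $\frac\Lambda2|\xi|_g^{-n}$. Their difference $H$ is the kernel of an operator of order $-n-1$. So $H$ and $(\nabla_x+\nabla_y)H$ are bounded, and $|\nabla H|\le C(1+|\log d_g|)$; see \cite[Chapter 7]{Ta}.

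A \emph{pair} $(G,V)$ consists of a logarithmic kernel and a function $V\in C^1(M)$. The pairs form a convex set. The weight of a pair is
$$h=\exp\Big(V-n\sum_l\alpha_lG(\cdot,p_l)\Big)\in L^q(M).$$
In coordinates centered at any point $a$, the weight is comparable to $|x|^{n\alpha(a)}$, and
\begin{equation}\label{weight}
|\nabla\log h|\le C/|x|,\qquad x\cdot\nabla\log h=n\alpha(a)+O(|x|^{1/2}).
\end{equation}
In this section we study the solutions $v\in C(M)$ of
\begin{equation}\label{gc}
v=2n\,G*\mu,\qquad \mu=e^t\eta\, he^v,
\end{equation}
where $t\in\R$ and $\eta$ is a measurable function with $0\le\eta\le1$. We identify the density $\mu$ with a measure and call $\int_M\mu$ the \emph{mass} of the solution.

\subsection{The Pohozaev identity}
For a smooth vector field $X$ let
$$G_X(x,y)=X(x)\cdot\nabla_xG(x,y)+X(y)\cdot\nabla_yG(x,y).$$
In a chart,
\begin{equation}\label{GX}
G_X=(X(x)-X(y))\cdot\nabla_xG+X(y)\cdot(\nabla_x+\nabla_y)G,
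\end{equation}
so $|G_X|\le C\|X\|_{C^1}$. This symmetrization is familiar from the study of chemotactic collapse \cite{SS}.

\begin{lem}\label{lem-poh}
Let $v$ solve (\ref{gc}). Suppose that $X(p_l)=0$ for all $l$ and that $\eta=1$ near the support of $X$. Then
\begin{equation}\label{poh}
\int_M(\dv X+X\cdot\nabla\log h)\,d\mu+n\iint_{M\times M}G_X\,d\mu\,d\mu=0.
\end{equation}
\end{lem}

\noindent{\bf Proof:} Assume first that $X$ vanishes near each $p_l$. Then $\mu X\in W^{1,q}\cap C^0$, and $\int\dv(\mu X)=0$ reads
$$\int(\dv X+X\cdot\nabla\log h+X\cdot\nabla v)\,d\mu=0.$$
The Lipschitz functions $v_R=2n\min\{G,R\}*\mu$ converge uniformly to $v$ as $R\to\infty$. By the symmetry of $G$,
$$-\int v_R\dv(\mu X)=\int X\cdot\nabla v_R\,d\mu=n\iint_{\{G<R\}}G_X\,d\mu\,d\mu .$$
Letting $R\to\infty$ gives $\int X\cdot\nabla v\,d\mu=n\iint G_X\,d\mu\,d\mu$, and (\ref{poh}) follows.

In general we cut $X$ off in the balls of radius $\delta$ about the $p_l$. Since $X(p_l)=0$, the new fields are bounded in $C^1$. By (\ref{weight}) and (\ref{GX}) all the integrands are uniformly bounded, so we may let $\delta\to0$. $\Box$

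\subsection{The local mass at a blowup point}

\begin{lem}\label{lem-mass}
Let $(G_k,V_k)$ lie on a fixed segment of pairs, and let $(v_k,t_k,\eta_k)$ solve (\ref{gc}) for these pairs with mass at most $\bar\rho$. Suppose there are a nonempty open set $U$ and a compact set $U'\subset U$ such that
$$\eta_k=1\ \mbox{ on }U,\qquad \eta_ke^{v_k}\le C\ \mbox{ on }M\setminus U'.$$
Then along a subsequence $(G_k,V_k)\to(G,V)$ and one of the following holds.
\begin{enumerate}
\item[(a)] $t_k$ converges in $\R$ and $v_k$ converges in $C(M)$.
\item[(b)] $t_k\to-\infty$, and there is a finite, possibly empty, set $S\subset U'$ such that
$$\mu_k\rightharpoonup\sum_{a\in S}(1+\alpha(a))\delta_a,\qquad v_k\to2n\sum_{a\in S}(1+\alpha(a))G(\cdot,a).$$
The second convergence is locally uniform on $M\setminus S$.
\end{enumerate}
\end{lem}

The basic case is $U=U'=M$.

\medskip

\noindent{\bf Proof:} The kernels are bounded below, so $v_k\ge-C$. The bound on the mass then gives $t_k\le C$. We may assume that $t_k\to t\in[-\infty,\infty)$ and $\mu_k\rightharpoonup\mu$.

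We first use the argument of Brezis and Merle \cite{BM}. Put $s=2q/(q-1)$ and $\epsilon_0=1/(4s)$. If $\mu(\{a\})<\epsilon_0$, choose a small coordinate ball $B$ about $a$ with $\mu_k(B)\le\epsilon_0$ for large $k$. On a smaller ball, Jensen's inequality gives
\begin{equation}\label{jensen}
e^{sv_k(x)}\le C\int_B|x-y|^{-2ns\epsilon_0}\,\frac{d\mu_k(y)}{\mu_k(B)} .
\end{equation}
So $e^{v_k}$ is bounded in $L^s$ near $a$. By H\"older's inequality $\mu_k$ is bounded there in $L^{2q/(q+1)}$, and this exponent exceeds $1$. Let $S$ be the finite set of points with $\mu(\{a\})\ge\epsilon_0$. We conclude that $v_k\to v=2nG*\mu$ locally uniformly on $M\setminus S$. Outside $U'$ the densities $\mu_k$ are bounded in $L^q$, so $S\subset U'$. If $S$ is empty, then (a) or (b) holds according as $t$ is finite or not.

Now let $a\in S$ and $m=\mu(\{a\})$. In coordinates centered at $a$ take $X=\zeta(x/\delta)x$, where $\zeta$ is smooth, equals $1$ on $B_1$ and is supported in $B_2$. These fields are bounded in $C^1$ as $\delta\to0$, so the integrands of (\ref{poh}) are bounded uniformly in $k$ and $\delta$. By (\ref{kernel}), (\ref{weight}) and (\ref{GX}),
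\begin{align*}
\dv X+X\cdot\nabla\log h_k&=n(1+\alpha(a))+O(\delta^{1/2})&&\mbox{on }B_\delta,\\
(G_k)_X&=-1+O(\delta^{1/2})&&\mbox{on }B_\delta\times B_\delta .
\end{align*}
If one of $x,y$ lies outside $B_{\sqrt\delta}$, then $(G_k)_X=O(\delta^{1/2})$. Every remaining pair has a point in $B_{\sqrt\delta}\setminus B_\delta$, and
$$\lim_{\delta\to0}\limsup_{k\to\infty}\mu_k(B_{\sqrt\delta}\setminus B_\delta)=0.$$
Letting $k\to\infty$ and then $\delta\to0$ in (\ref{poh}), we find $n(1+\alpha(a))m-nm^2=0$. Hence $m=1+\alpha(a)$.

Near $a$ we therefore have $v\ge-2n(1+\alpha(a))\log|x|-C$, and so
$$he^v\ge c|x|^{-n(2+\alpha(a))}.$$
This function is not integrable. Since $\mu=e^the^v$ on $U\setminus S$, we must have $t=-\infty$. Then $\mu$ vanishes outside $S$, and (b) holds. $\Box$

\subsection{Concentration near the critical points of a Morse function}
A \emph{model} consists of $M$, the points and orders $p_l,\alpha_l$, and a Morse function $f$ which has every $p_l$ as a critical point. We attach a pair to each model.

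Choose a metric which is Euclidean in Morse charts about the critical points, and multiply this metric and $f$ by the same large constant. We may then assume that the injectivity radius exceeds $10$, and that the critical points $c$ are the centers of disjoint Euclidean balls $D_{10}(c)$ of radius $10$ on which
$$f=f(c)+f_{i(c)}(x),\qquad f_i(x)=\tfrac12(-x_1^2-\dots-x_i^2+x_{i+1}^2+\dots+x_n^2).$$
Here $i(c)$ is the Morse index. We write $D_r=\bigcup_cD_r(c)$ and use the volume density of this metric.

Fix, once and for all, a smooth function $\Theta$ on $(0,\infty)$ with $\Theta(r)=-\log r$ for $r\le4$ and $\Theta(r)=0$ for $r\ge5$. For $\tau>0$ put
$$G(x,y)=\Theta(d(x,y)),\qquad V=\tau f .$$
Then $G=-\log|x-y|$ if $x,y$ lie in the same ball $\overline D_2(c)$, and $G=0$ if they lie in different such balls. On $\overline D_2(c)$ the weight is
$$h=e^{\tau f(c)}|x|^{n\alpha(c)}e^{\tau f_{i(c)}(x)}.$$
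Finally, fix $\bar\rho\in(0,\infty)\setminus\Sigma$ and set $A=1+2n\bar\rho\sup_{r\ge1/2}|\Theta(r)|$.

\begin{lem}\label{lem-confine}
The following holds for all sufficiently large $\tau$. Let $(v_k,t_k,\eta_k)$ solve (\ref{gc}) with mass at most $\bar\rho$ and $t_k\to-\infty$. Assume one of the following conditions.
\begin{enumerate}
\item[(i)] $\eta_k\equiv1$.
\item[(ii)] For a nonempty set $\mathcal C$ of critical points, $\eta_k=1$ on $\bigcup_{c\in\mathcal C}D_2(c)$ and $v_k\le A$ on $\{\eta_k>0\}\setminus\bigcup_{c\in\mathcal C}D_1(c)$.
\end{enumerate}
Then, along a subsequence, (b) holds with $S\subset D_{1/2}$, and $v_k<A$ on $M\setminus D_1$.
\end{lem}

\noindent{\bf Proof:} Lemma \ref{lem-mass} applies. In case (i) we take $U=U'=M$. In case (ii) we take $U=\bigcup_{c\in\mathcal C}D_2(c)$ and $U'=\bigcup_{c\in\mathcal C}\overline D_1(c)$. Let $\zeta\ge0$ be a smooth function which is supported in $U$ and equals $1$ on $U'$. The field $X=\zeta\nabla f$ vanishes at every $p_l$, and
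$$X\cdot\nabla\log h=\tau\zeta|\nabla f|^2+O(1)$$
with an error independent of $\tau$. So (\ref{poh}) gives $\tau\int\zeta|\nabla f|^2d\mu_k\le C_1$, where $C_1$ depends only on the model and $\bar\rho$.

A point $a\in S$ other than a $p_l$ has mass $1$, and therefore $\tau|\nabla f(a)|^2\le C_1$. For large $\tau$ this forces $S\subset D_{1/2}$. By (b), $v_k$ converges uniformly on $M\setminus D_1$ to a function which is at most $A-1$. $\Box$

\medskip

If the fixed points of a compact map $\T$ in an open set $\mathcal O$ form a compact set, we write $\ind(\T,\mathcal O)$ for the degree of $I-\T$ on a bounded neighborhood of that set in $\mathcal O$. We use the additivity, homotopy, product and commutativity properties of this index \cite{GD}.

Consider a critical point $c$ of index $i$ and order $\alpha=\alpha(c)$. Its \emph{local problem} is the fixed point equation in $C(\overline B_2)$
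\begin{equation}\label{local}
\begin{gathered}
v(x)=2n\int_{B_2}\log\frac1{|x-y|}\;e^t|y|^{n\alpha}e^{\tau f_i(y)}e^{v(y)}\,dy,\\
v<A\quad\mbox{on }\overline B_2\setminus B_1 .
\end{gathered}
\end{equation}
Its solutions extend to solutions of (\ref{gc}) with $\eta=1_{D_2(c)}$ and with $t-\tau f(c)$ in place of $t$.

Consider the solutions with mass at most $\bar\rho$, allowing equality in the constraint of (\ref{local}). By Lemma \ref{lem-mass} they form a compact set when $t$ stays in a compact interval. By Lemma \ref{lem-confine} the constraint is strict for very negative $t$. Moreover, as $t\to-\infty$ the masses approach the discrete set
$$\Sigma_\alpha=\{m,\ m+1+\alpha;\quad m\in\mathbb N\cup\{0\}\}.$$
So for each $\gamma\in\Sigma_\alpha$ with $\gamma<\bar\rho$, the solutions with mass close to $\gamma$ have an index $\beta_\gamma$, which is the same for all very negative $t$. We define the \emph{local factor}
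$$L_{i,\alpha}(z)=\sum_{\gamma\in\Sigma_\alpha,\ \gamma<\bar\rho}\beta_\gamma z^\gamma .$$
For given $n$, $\tau$ and $\bar\rho$ it depends only on $i$ and $\alpha$, and not on the model. We regard it as an element of the ring of finite sums $\sum_{\gamma\ge0}a_\gamma z^\gamma$, with integer coefficients and real exponents, modulo the terms with $\gamma\ge\bar\rho$. Every element of this ring with constant term $1$ is invertible.

\begin{lem}\label{lem-min}
Every local factor has constant term $1$. At a local minimum, $L_{0,\alpha}$ has no exponent in $(0,1+\alpha)$.
\end{lem}

\noindent{\bf Proof:} As $t\to-\infty$, the solutions with mass close to $0$ tend uniformly to $0$, because $S$ is empty. For very negative $t$ the operator in (\ref{local}) maps the unit ball into the ball of radius $1/2$, and all fixed points in the unit ball have small mass. Hence $\beta_0=1$.

Let $i=0$, and take solutions with $t_k\to-\infty$ whose masses tend to $\gamma$. The limit measure $\mu$ is supported in $B_{1/2}$. We apply (\ref{poh}) with a field which is supported in $B_2$ and equals $x$ on $B_1$. On $B_1$ we have $G_X=-1$ and $X\cdot\nabla\log h=n\alpha+\tau|x|^2$. In the limit,
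$$n\gamma(\gamma-1-\alpha)=\tau\int|x|^2d\mu\ge0 .$$
So $\gamma=0$ or $\gamma\ge1+\alpha$. $\Box$

\section{Proof of the a priori estimate and the degree formula}

\noindent{\bf Proof of Theorem \ref{thm-apriori}:}
A solution of (\ref{mf}) solves (\ref{gc}) with $\eta=1$ and $t=\log(\rho/\int he^v)$, and its mass is $\rho$. For a sequence of such solutions, alternative (b) of Lemma \ref{lem-mass} would give $\lim\rho_k\in\Sigma\cup\{0\}$. This is impossible for $\rho_k\in I$. Hence (a) holds along a subsequence, and the solutions form a compact set. $\Box$

\medskip

The proof is uniform on every segment of pairs. Therefore $d_\rho$ is defined for every pair, and by homotopy invariance it is the same for all pairs. A change of volume density only changes $V$. Thus \emph{$d_\rho$ depends only on $\rho$, the manifold $M$, and the points and orders $p_l,\alpha_l$.}

Next we express $d_\rho$ through the equation with $t$ fixed. Put
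$$\T_tv=2nG*(e^the^v),\qquad m(v,t)=\int_Me^the^v.$$

\begin{lem}\label{lem-ensembles}
If $\rho\in(0,\infty)\setminus\Sigma$, then for all very negative $t_0$,
$$d_\rho=\ind\big(\T_{t_0},\{v;\ m(v,t_0)<\rho\}\big).$$
\end{lem}

\noindent{\bf Proof:} Let $\mathcal Z=\{(v,t);\ v=\T_tv\}$. The set $\mathcal Z\cap\{m=\rho\}$ is compact, and we take $t_0$ smaller than all values of $t$ on it. By Lemma \ref{lem-mass} the set $\mathcal Z\cap\{m\le\rho,\ t\ge t_0\}$ is compact. It contains all zeros of the maps
$$\Phi_s(v,t)=\Big(v-\T_tv,\ \min\Big\{\log\frac\rho{m(v,t)},\,t-t_0\Big\}-s\Big),\qquad s\ge0,$$
on $C(M)\times\R$. For large $s$ there are no zeros, so $\Phi_0$ has total degree $0$.

The zeros of $\Phi_0$ form two disjoint compact sets. On the first, $t=t_0$ and $m<\rho$. Near it the last component of $\Phi_0$ is $t-t_0$, so its contribution is the index in the statement. On the second, $m=\rho$ and $t>t_0$. Near it the last component is $-(t-t(v))$, where $t(v)=\log(\rho/\int he^v)$. Replacing $t$ by $(1-\theta)t+\theta t(v)$ in the first component does not change these zeros. At $\theta=1$ the first component is $v-\T^\rho v$. So the second set contributes $-d_\rho$. $\Box$

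\begin{prop}\label{prop-product}
Consider a model, with $\tau$ as in Lemma \ref{lem-confine}. For $\rho\in(0,\bar\rho)\setminus\Sigma$, the degree $d_\rho$ is the sum of the coefficients of the powers $z^\gamma$ with $\gamma<\rho$ in
\begin{equation}\label{product}
\prod_cL_{i(c),\alpha(c)}(z),
\end{equation}
where $c$ runs over the critical points of $f$. In particular (\ref{product}) does not depend on $f$, as long as $\tau$ is large enough for the Morse functions being compared.
\end{prop}

\noindent{\bf Proof:} We compute $d_\rho$ with the pair of the model. For $s\in[0,1]$ let $\eta_s=1$ on $D_2$ and $\eta_s=1-s$ elsewhere. Put
\begin{gather*}
\T_{t,s}v=2nG*(e^t\eta_she^v),\\
\mathcal O_s=\Big\{v;\quad v<A\mbox{ on }M\setminus D_1,\quad \int_Me^t\eta_she^v<\rho\Big\}.
\end{gather*}
Let $t$ be very negative. Lemma \ref{lem-ensembles} and case (i) of Lemma \ref{lem-confine} give $d_\rho=\ind(\T_{t,0},\mathcal O_0)$.

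Consider all $(v,s)$ such that $v=\T_{t,s}v$ and the two inequalities defining $\mathcal O_s$ hold in the weak sense. They form a compact set by Lemma \ref{lem-mass}. The first inequality is strict by case (ii) of Lemma \ref{lem-confine}. The second is strict because the masses are close to $\Sigma\cup\{0\}$. Hence $d_\rho=\ind(\T_{t,1},\mathcal O_1)$.

The map $\T_{t,1}$ factors through the restriction $C(M)\to C(\overline D_2)$. By Lemma \ref{lem-confine}, a fixed point of mass less than $\rho$ with $v<A$ on $\overline D_2\setminus D_1$ lies in $\mathcal O_1$. By commutativity we may therefore compute the index in $C(\overline D_2)=\prod_cC(\overline D_2(c))$.

Since $G$ vanishes between different balls, the map on this space is the product of the maps in (\ref{local}), with parameters $t+\tau f(c)$. Its relevant fixed points are the tuples of solutions of the local problems with total mass less than $\rho$. Each local mass is close to some $\gamma_c\in\Sigma_{\alpha(c)}$, and $\sum_c\gamma_c\in\Sigma\cup\{0\}$. So for very negative $t$ the condition on the total mass means $\sum_c\gamma_c<\rho$. Additivity and the product property give
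$$d_\rho=\sum_{\sum_c\gamma_c<\rho}\ \prod_c\beta_{\gamma_c}(c),$$
where $\beta_\gamma(c)$ are the coefficients of the local factor at $c$. This is the first assertion. The second follows because the partial sums determine the coefficients. $\Box$

\medskip

We need one family of examples in which the degree is known.

\begin{lem}\label{lem-KW}
Let $M=S^n$, with two antipodal points of orders $\alpha<\alpha'$. Then $d_\rho=0$ for all non-critical $\rho\in(1+\alpha,1+\alpha')$.
\end{lem}

\noindent{\bf Proof:} Regard $S^n$ as the unit sphere of $\R^{n+1}$, with the two points $e$ and $-e$. Take $G=-\log|x-y|$ and $V=0$, so that $h=|x-e|^{n\alpha}|x+e|^{n\alpha'}$. Let $\xi(x)=x\cdot e$ and $X=e-\xi x$. Then $X(\pm e)=0$, and
\begin{gather*}
\dv X=-n\xi,\qquad G_X(x,y)=\tfrac12(\xi(x)+\xi(y)),\\
X\cdot\nabla\log h=-\tfrac n2\alpha(\xi+1)-\tfrac n2\alpha'(\xi-1).
\end{gather*}
For a solution of mass $\rho$, identity (\ref{poh}) becomes
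$$\int_{S^n}\big[(\rho-1-\alpha)(1+\xi)+(1+\alpha'-\rho)(1-\xi)\big]\,d\mu=0 .$$
The integrand is positive, so there is no solution. $\Box$

\medskip

\noindent{\bf Proof of Theorem \ref{thm-degree}:}
Choose $\bar\rho\notin\Sigma$ larger than $\rho$, $2$ and all $1+\alpha_l$. Put $\alpha'=\bar\rho$. We use the following finite list of models, in which $\alpha$ runs over $\{0,\alpha_1,\dots,\alpha_N\}$.
\begin{enumerate}
\item The sphere with a height function, a point of order $\alpha$ at the maximum and a point of order $\alpha'$ at the minimum.
\item The sphere without cone points, with a height function. For each $0\le i<n$ we also take the Morse function obtained from it by creating a cancelling pair of critical points of indices $i$ and $i+1$.
\item The sphere with one point of order $\alpha$, and with a height function which has this point as its maximum, or as its minimum.
\item The given manifold $M$, with a Morse function which has a local maximum at each $p_l$.
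\end{enumerate}
Fix one $\tau$ for which Lemma \ref{lem-confine} holds in all these models. All identities below are taken modulo $z^{\bar\rho}$.

\medskip

\noindent\emph{Step one: local maxima.} Since $1+\alpha'>\bar\rho$, Lemma \ref{lem-min} gives $L_{0,\alpha'}=1$. So the product (\ref{product}) for the first model is $L_{n,\alpha}$. By Lemma \ref{lem-KW} its partial sums vanish at all non-critical levels in $(1+\alpha,\bar\rho)$. In other words,
\begin{equation}\label{max}
L_{n,\alpha}\mbox{ has no exponent above $1+\alpha$, and its coefficients sum to }0.
\end{equation}
For $\alpha=0$ all exponents are integers, and we obtain $L_{n,0}=1-z$.

\medskip

\noindent\emph{Step two: regular critical points.} Proposition \ref{prop-product}, applied to the second group of models, gives
$$L_{n,0}L_{0,0}=L_{n,0}L_{0,0}L_{i,0}L_{i+1,0}.$$
The factors are invertible, so $L_{i,0}L_{i+1,0}=1$. Hence
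\begin{equation}\label{regular}
L_{i,0}=(1-z)^{(-1)^{n-i}},\qquad 0\le i\le n.
\end{equation}

\noindent\emph{Step three: cone points.} The third group of models gives $L_{n,\alpha}L_{0,0}=L_{0,\alpha}L_{n,0}$. By (\ref{regular}),
$$L_{n,\alpha}=L_{0,\alpha}\,(1-z)^{1-(-1)^n}.$$
By Lemma \ref{lem-min}, the terms of $L_{n,\alpha}$ with exponent less than $1+\alpha$ are those of $1$ if $n$ is even, and those of $1-2z+z^2$ if $n$ is odd. The only other term is a multiple of $z^{1+\alpha}$, and (\ref{max}) determines its coefficient. For even $n$ we get $1-z^{1+\alpha}$. For odd $n$ we get
$$1-z^{1+\alpha}\ \ (\alpha\le0),\qquad 1-2z+z^{1+\alpha}\ \ (0<\alpha\le1),\qquad 1-2z+z^2\ \ (\alpha>1).$$
In all cases $L_{n,\alpha}=F_\alpha$.

\medskip

\noindent\emph{Step four: the given manifold.} In the last model,
$$\sum_c(-1)^{n-i(c)}=(-1)^n\chi(M)=\chi(M),$$
because $\chi(M)=0$ for odd $n$. The points $p_l$ contribute $N$ to this sum. So the product (\ref{product}) equals $(1-z)^{\chi(M)-N}\prod_lF_{\alpha_l}=\mathcal G$. Proposition \ref{prop-product} completes the proof of Theorem \ref{thm-degree}. $\Box$

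\medskip

\noindent{\bf Proof of Corollaries \ref{cor-sphere} and \ref{cor-int}:}
In Corollary \ref{cor-sphere} we have $\rho=1+\frac12\sum_l\alpha_l$. Hence $1<1+\alpha_l<\rho<2$ for all $l$, and $\rho\notin\Sigma$. Modulo $z^2$,
$$\mathcal G=1+(N-2)z-\sum_lz^{1+\alpha_l}\quad(n\mbox{ even}),\qquad \mathcal G=1-Nz+\sum_lz^{1+\alpha_l}\quad(n\mbox{ odd}).$$
The sums of the coefficients are $-1$ and $1$.

In Corollary \ref{cor-int}, $\mathcal G=(1-z)^N$ for odd $n$, which gives the first formula. For even $n$,
$$\mathcal G=(1-z)^{\chi(M)}\prod_l(1+z+\dots+z^{\alpha_l}),$$
and the coefficients are nonnegative if $\chi(M)\le0$. If $\chi(M)=0$, then $\mathcal G$ is a palindromic polynomial of degree $\sum_l\alpha_l$. When this degree is $2\rho=2k+1$, the terms with exponent less than $\rho$ carry half of $\mathcal G(1)$. $\Box$

\section{Proof of the existence theorem}

In this section $\alpha_l\ge0$, so $h$ is bounded. For $\rho<1$ the degree is $1$. We may therefore assume that $m<\rho<m+1$ for an integer $m\ge1$.

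For a compact space $Y$, let $\B_m(Y)$ be the space of probability measures on $Y$ supported on at most $m$ points, with the weak topology. Let $Z$ be the complement in $M$ of small disjoint open balls about the $p_l$.

\begin{lem}\label{lem-top}
If $H_i(M;\mathbb Z_2)\ne0$ for some $0<i<n$, then the inclusion $\B_m(Z)\to\B_m(M)$ is not null-homotopic.
\end{lem}

\noindent{\bf Proof:} All coefficients are in $\mathbb Z_2$. Let $CY$ be the open cone over $Y$. Its one-point compactification is the suspension $SY$. Following \cite{KK}, consider the map
$$(CY)^m/\mathfrak S_m\to C\B_m(Y),\qquad [(s_1,y_1),\dots,(s_m,y_m)]\mapsto\sum_js_j\delta_{y_j}.$$
It is proper, onto, and natural in $Y$. A point of a fiber is a way of splitting each atom of a given measure into parts. Moving all the mass of each atom linearly into its largest part contracts the fiber. By the Vietoris--Begle theorem, the induced map of one-point compactifications
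$$(SY)^{\wedge m}/\mathfrak S_m\to S\B_m(Y)$$
is an isomorphism in \v Cech cohomology. So it suffices to show that $(SZ)^{\wedge m}/\mathfrak S_m\to(SM)^{\wedge m}/\mathfrak S_m$ is nonzero in reduced homology.

We use Dold's theorem \cite{Do} in the following form. There is a functor $\mathcal F$ on graded vector spaces such that
$$\tilde H_*(W^{\wedge m}/\mathfrak S_m)=\mathcal F(\tilde H_*(W)),$$
naturally in the pointed finite complex $W$. Indeed, the reduced simplicial chains of $W^{\wedge m}/\mathfrak S_m$ are the dimensionwise $m$-th symmetric power of those of $W$. Such an operation preserves homotopy, and over a field the homotopy category of simplicial vector spaces is that of graded vector spaces.

Since $i<n$, the map $H_i(Z)\to H_i(M)$ is onto. Hence the identity of $\tilde H_*(S^{i+1})$ factors linearly through $\tilde H_*(SZ)\to\tilde H_*(SM)$. Applying $\mathcal F$, we see that the identity of $\tilde H_*((S^{i+1})^{\wedge m}/\mathfrak S_m)$ factors through the map in question. This last group is not zero. The space is the one-point compactification of $(\R^{i+1})^m/\mathfrak S_m$, which is a manifold outside a set of codimension at least $i+1\ge2$, so it has a mod $2$ fundamental class. $\Box$

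\medskip

Adding a constant to the Green's function only shifts $v$ in (\ref{mf}), so we assume $G\ge0$. Let $\mathcal P\subset L^2(M)$ be the convex set of probability densities. On $\mathcal P$ we consider the continuous functional
$$J_\rho(\sigma)=\int_M\sigma\log\frac\sigma h-n\rho E(\sigma),\qquad E(\sigma)=\iint G(x,y)\sigma(x)\sigma(y),$$
and the continuous map
$$\mathcal R\sigma=\frac{he^{2n\rho\, G*\sigma}}{\int_Mhe^{2n\rho\, G*\sigma}} .$$
If $\sigma=\mathcal R\sigma$, then $v=2n\rho\,G*\sigma$ solves (\ref{mf}).

\begin{lem}\label{lem-descent}
There is $\theta_0\in(0,1)$ such that for all $\sigma\in\mathcal P$ and $0\le\theta\le\theta_0$,
$$J_\rho\big((1-\theta)\sigma+\theta\mathcal R\sigma\big)\le J_\rho(\sigma)-\frac\theta4\|\sigma-\mathcal R\sigma\|_{L^1}^2 .$$
\end{lem}

\noindent{\bf Proof:} Put $\mathcal D(\tilde\sigma)=\int\tilde\sigma\log(\tilde\sigma/\mathcal R\sigma)$. A direct computation gives
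$$J_\rho(\tilde\sigma)-J_\rho(\sigma)=\mathcal D(\tilde\sigma)-\mathcal D(\sigma)-n\rho E(\tilde\sigma-\sigma).$$
Take $\tilde\sigma=(1-\theta)\sigma+\theta\mathcal R\sigma$. By convexity $\mathcal D(\tilde\sigma)\le(1-\theta)\mathcal D(\sigma)$, and by Pinsker's inequality $\mathcal D(\sigma)\ge\frac12\|\sigma-\mathcal R\sigma\|_{L^1}^2$. By $(H1)$, $P$ has only finitely many negative eigenvalues, and their eigenfunctions are smooth. Hence $E(\nu)\ge-C\|\nu\|_{L^1}^2$ for all $\nu\in L^2$. So the difference above is at most $(-\theta/2+C\theta^2)\|\sigma-\mathcal R\sigma\|^2_{L^1}$. $\Box$

\medskip

\noindent{\bf Proof of Theorem \ref{thm-exist}:}
Fix a compact interval $I\subset(m,m+1)\setminus\Sigma$ with $\rho$ in its interior. We solve (\ref{mf}) for almost every $\rho'\in I$, with $h$ fixed. The compactness in Theorem \ref{thm-apriori} then gives a solution at $\rho$.

\medskip

\noindent\emph{Step one: the low sublevels.} Realize $M$ as a compact polyhedron in a Euclidean space. The moments of order at most $2m$ embed $\B_m(M)$ as a compact semialgebraic set, so $\B_m(M)$ is an absolute neighborhood retract. Give the probability measures on $M$ the Wasserstein distance $W_1$. Choose $r\in(0,1)$ so that the $5r$-neighborhood $\mathcal N$ of $\B_m(M)$ retracts onto $\B_m(M)$.

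Let $\zeta$ be continuous, with $0\le\zeta\le1$, $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[2,\infty)$. Put
$$a_\sigma(x)=\int_M\zeta(d_g(x,y)/r)\sigma(y)\,dV_g(y),\qquad \mathcal U=\Big\{\sigma\in\mathcal P;\ \max_Ma_\sigma>\frac1{m+1}\Big\}.$$
We claim that
\begin{equation}\label{lower}
J_{\rho'}\ge-C_0\quad\mbox{on }\mathcal P\setminus\mathcal U,\quad\mbox{for all }\rho'\in I.
\end{equation}
Choose $n'<n$ with $n\max I\le n'(m+1)$. Young's inequality gives
$$n'\sigma(y)\log\frac1{d_g(x,y)}\le d_g(x,y)^{-n'}+\sigma(y)\log^+\sigma(y).$$
We multiply by $\sigma(x)$ and integrate over $\{d_g(x,y)<r\}$. For $\sigma\notin\mathcal U$ every ball of radius $r$ has mass at most $1/(m+1)$, so
$$n'E(\sigma)\le\frac1{m+1}\int\sigma\log^+\sigma+C.$$
Since $h$ is bounded, $\int\sigma\log(\sigma/h)\ge\int\sigma\log^+\sigma-C$. This proves (\ref{lower}).

For $\sigma\in\mathcal U$ let $\Psi(\sigma)$ be the probability measure proportional to $(a_\sigma-\frac1{m+1})_+\,dV_g$. At most $m$ disjoint balls can have $\sigma$-mass greater than $1/(m+1)$. So $\Psi(\sigma)$ is carried by at most $m$ balls of radius $4r$. Thus $\Psi$ maps $\mathcal U$ continuously into $\mathcal N$.

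\medskip

\noindent\emph{Step two: the min-max value.} For small $\epsilon<r$ define $\phi_\epsilon:\B_m(Z)\to\mathcal P$ by replacing each Dirac mass $\delta_y$ with the normalized indicator function of $B(y,\epsilon)$. Let $\nu=\sum_js_j\delta_{y_j}$. The weight $h$ is bounded below near $Z$, $G\ge0$, and $\sum_js_j^2\ge1/m$. Therefore
$$J_{\rho'}(\phi_\epsilon(\nu))\le n\Big(1-\frac{\rho'}m\Big)\log\frac1\epsilon+C .$$
Fix $\epsilon$ so that the right side is at most $-C_0-2$ for all $\rho'\in I$. Then $\phi_\epsilon$ takes values in $\mathcal U$. The measure $\Psi(\phi_\epsilon(\nu))$ is supported within $3r$ of the support of $\nu$, so the segment joining it to $\nu$ stays in $\mathcal N$.

Let $\mathcal A$ be the set of continuous extensions of $\phi_\epsilon$ to the closed cone over $\B_m(Z)$, with values in $\mathcal P$. It is not empty, since $\mathcal P$ is convex. If some $\phi\in\mathcal A$ took all its values in $\mathcal U$, then $\Psi\circ\phi$, the segments above and the retraction would make the inclusion $\B_m(Z)\to\B_m(M)$ null-homotopic. This contradicts Lemma \ref{lem-top}. By (\ref{lower}),
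$$c(\rho'):=\inf_{\phi\in\mathcal A}\max J_{\rho'}\circ\phi\ge-C_0 .$$

\noindent\emph{Step three: a fixed point.} Since $E\ge0$, the function $c$ is nonincreasing. Let $\rho'$ be an interior point of $I$ at which it is differentiable, and define $\mathcal R$ and $\theta_0$ with $\rho'$ in place of $\rho$. Take $\rho_k=\rho'-\delta_k$ with $\delta_k\downarrow0$, and choose $\phi_k\in\mathcal A$ with
$$\max J_{\rho_k}\circ\phi_k\le c(\rho')+C\delta_k .$$
Let $\theta:\R\to[0,\theta_0]$ be continuous, equal to $0$ on $(-\infty,-C_0-2]$ and to $\theta_0$ on $[-C_0,\infty)$. Put $\theta_k=\theta\circ J_{\rho'}\circ\phi_k$. The map $(1-\theta_k)\phi_k+\theta_k\mathcal R\phi_k$ belongs to $\mathcal A$, so $J_{\rho'}\ge c(\rho')$ at one of its values. Let $\sigma_k$ be the corresponding value of $\phi_k$. By Lemma \ref{lem-descent}, $J_{\rho'}(\sigma_k)\ge c(\rho')$. So $\theta_k=\theta_0$ at this point, and
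$$c(\rho')+\frac{\theta_0}4\|\sigma_k-\mathcal R\sigma_k\|_{L^1}^2\le J_{\rho'}(\sigma_k)=J_{\rho_k}(\sigma_k)-n\delta_kE(\sigma_k)\le c(\rho')+C\delta_k-n\delta_kE(\sigma_k).$$
Hence $\|\sigma_k-\mathcal R\sigma_k\|_{L^1}\to0$ and $E(\sigma_k)\le C$. It follows that $\int\sigma_k\log^+\sigma_k\le C$.

The $\sigma_k$ are thus uniformly integrable. Along a subsequence they converge weakly in $L^1$ to a probability density $\sigma$, and $G*\sigma_k\to G*\sigma$ almost everywhere. Small balls have uniformly small $\sigma_k$-mass, so the argument of (\ref{jensen}) bounds $e^{2n\rho'G*\sigma_k}$ in $L^2$. Consequently these functions converge in $L^1$ to $e^{2n\rho'G*\sigma}\in L^2$. We conclude that $\sigma\in\mathcal P$ and $\sigma=\mathcal R\sigma$. This solves (\ref{mf}) at $\rho'$ and completes the proof of Theorem \ref{thm-exist}. $\Box$

\end{document}
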